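\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\PO}{Player~$1$\xspace}
\newcommand{\PT}{Player~$2$\xspace}
\newcommand{\PLi}{Player~$i$\xspace}
\newcommand{\zug}[1]{\langle #1\rangle}
\newcommand{\val}{\mathrm{val}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}

\title{Borel Determinacy in Discrete-Bidding Games\\ and the Tie-Breaking Mechanisms That Admit It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bidding game on a graph, two players hold budgets, and an auction decides in each turn who moves a token. When bids are integers, the mechanism that resolves ties decides whether the game is \emph{determined} in pure strategies. Aghajohari, Avni, and Henzinger proved determinacy for Muller objectives under two kinds of mechanisms, and for reachability objectives under random tie-breaking. We prove determinacy for every bounded Borel payoff under all three. This follows from an exact criterion that holds for every mechanism: an arena is determined for all Borel payoffs iff it is determined for all finite-horizon payoffs. We then ask which tie-breaking transducers meet the criterion. For transducers that read only the occurrence of ties, we give a complete and explicit classification. For general transducers on a given graph, the question is EXPTIME-complete when the total budget is given, and undecidable when it is asked for all budgets.
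\end{abstract}

\section{Introduction}
Games on graphs model the ongoing interaction of a system with its environment. Two players move a token along the edges of a graph, and the infinite path that they produce determines a winner or a payoff. In \emph{bidding games} \cite{LLPSU99,AHC19}, the right to move is sold anew in every turn: the players simultaneously bid from their budgets, and the higher bidder pays his bid to the opponent and moves. In \emph{discrete-bidding} games \cite{DP10}, budgets and bids are integers. Ties then cannot be neglected, and a game must come with a \emph{tie-breaking mechanism}.

A game is \emph{determined} if a player loses nothing by announcing a pure strategy in advance. For a win-lose game without chance moves, this means that one of the players has a winning strategy. Turn-based games are determined for all Borel objectives \cite{Mar75}, whereas a single simultaneous move, as in matching pennies, can destroy determinacy.

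Aghajohari, Avni, and Henzinger \cite{AAH21} asked when discrete-bidding games are determined. They proved determinacy for Muller objectives when ties are resolved by a \emph{transducer} that is unaware of past ties, or by the \emph{advantage} mechanism of Develin and Payne \cite{DP10}. For \emph{random} tie-breaking, they proved it for reachability objectives. They also showed that two transducers that are aware of ties, one of which lets the players win ties alternately, give games that are not determined.

Later work extended some of these results. Bordais, Bouyer, and Le~Roux \cite{BBR21} proved Borel determinacy for concurrent games in which each local interaction is determined under \emph{every} division of its outcomes between the players, which covers transducers that are unaware of ties. For the advantage mechanism, Avni and Sadhukhan described the threshold budgets in parity games \cite{AS25} and proved determinacy of energy and mean-payoff games \cite{AS25b}. Multi-player games were studied in \cite{AM26,BGH26}. To our knowledge, Borel determinacy was not known for the advantage mechanism, nothing beyond reachability was shown for random tie-breaking, and the transducers that admit determinacy were not characterized.

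\begin{exa}\label{ex:form}
The theorem of \cite{BBR21} does not apply to the advantage mechanism. Suppose both budgets are $1$ and \PO holds the advantage. He can pass it on exactly when a tie occurs. If the outcomes in which he passes it on are declared winning for him, the bidding becomes matching pennies. A proof of determinacy must therefore use the fact that the payoff depends only on the path of the token.\hfill$\diamond$
\end{exa}

Our first result is that, for every mechanism, a failure of determinacy shows up within finitely many turns. The largest gap between the two players' values over all Borel payoffs in $[0,1]$ is approached by finite-horizon payoffs (Theorem~\ref{thm:transfer}). We do not approximate the given payoff, which is in general impossible. Instead, we take the two strategies that witness the gap and construct a new payoff that separates their outcomes. Together with one lemma on bidding matrices, this shows that \emph{all three mechanisms of \cite{AAH21} admit determinacy for every bounded Borel payoff} (Theorems~\ref{thm:unaware}, \ref{thm:random}, and~\ref{thm:adv}).

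Our second result classifies the transducers that read only whether a tie occurred (Theorem~\ref{thm:class}). This class contains both counterexamples of \cite{AAH21}. It turns out that awareness of ties is compatible with determinacy, as long as a tie never improves its winner's standing with the transducer and never costs him more than one unit of budget. We translate this into an explicit condition on pairs of states.

\begin{exa}\label{ex:schedule}
A \emph{schedule} is a sequence in $\{1,2\}^\omega$ whose $k$-th letter names the winner of the $k$-th tie. Alternating tie-breaking is the schedule $(12)^\omega$. A schedule admits determinacy iff it changes its letter at most once (Corollary~\ref{cor:schedule}). Thus $1112^\omega$ admits determinacy although it is aware of ties, and $121^\omega$ does not.\hfill$\diamond$
\end{exa}

Finally, we show that no effective classification exists for the general transducers of \cite{AAH21}, which also read the vertex and the winner of the bidding. Given a graph, a transducer, and a total budget, deciding whether all payoffs are determined is EXPTIME-complete, already for total budget $2$ (Theorem~\ref{thm:exptime}). Deciding whether this holds for all budgets is impossible (Theorem~\ref{thm:undec}).

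\section{Preliminaries}
\subsection{Bidding games}
An \emph{arena} is $\zug{V,E,N,\M}$, where $\zug{V,E}$ is a finite directed graph in which each vertex $v$ has a non-empty set $E(v)$ of successors, $N\in\Nat$ is the total budget, and $\M$ is a tie-breaking mechanism with a finite or countable set $Q$ of states. In a \emph{configuration} $\zug{v,B,s}$, the token is on $v$, the budgets of Players~$1$ and~$2$ are $B$ and $N-B$, and $\M$ is in state $s$. The players simultaneously submit non-negative integer bids within their budgets. If the bids differ, the higher bidder wins \emph{outright}. Otherwise, $\M$ selects the winner. The winner pays his bid to the opponent and moves the token to a vertex in $E(v)$. We consider the following mechanisms.

\begin{description}
\item[Transducer-based.] A transducer has an output function $\Gamma:Q\to\{1,2\}$ and a transition function $\Delta:Q\times V\times\{1,2\}\times\{\bot,\top\}\times\Nat\to Q$. Player~$\Gamma(s)$ wins a tie in state $s$. After each turn, the transducer reads the new vertex, the winner, whether there was a tie ($\top$) or not ($\bot$), and the winning bid. It is \emph{unaware of ties} if $\Delta$ ignores the component in $\{\bot,\top\}$.
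\item[Random-based.] The state is updated as in a transducer that is unaware of ties, and \PO wins a tie in state $s$ with probability $\rho(s)\in[0,1]$. The fair coin of \cite{AAH21} has one state and $\rho=1/2$.
\item[Advantage-based.] The state $s\in\{1,2\}$ names the holder of the advantage. Upon a tie, the holder either wins and hands over the advantage, or lets the opponent win and keeps it.
\end{description}

In Sections~\ref{sec:det} and~\ref{sec:transfer}, the mechanism can be arbitrary. We only need that, once the bids are revealed, the rest of the turn is a finite tree of moves of the players and of Nature, whose leaves are configurations. An arena is \emph{deterministic} if Nature has no moves.

\subsection{Strategies, plays, and objectives}
A \emph{history} records all bids and moves so far, including those of Nature. A \emph{strategy} assigns a legal action to each history at which the player acts. Strategies are pure unless we call them \emph{randomized}, in which case they assign distributions over actions. An initial configuration and strategies $\sigma_1,\sigma_2$ induce a distribution over infinite plays, and hence over \emph{paths} of the token in $V^\omega$.

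A \emph{payoff} is a bounded Borel function $\varphi:V^\omega\to\mathbb{R}$, which \PO maximizes and \PT minimizes. An \emph{objective} is a payoff with values in $\{0,1\}$, where $1$ means that \PO wins. Reachability, parity, Muller, and energy objectives, as well as the mean payoff, are examples. A payoff has \emph{horizon} $n$ if it depends only on the first $n$ vertices, and it is \emph{finite-horizon} if it has some horizon. A finite-horizon objective is a reachability objective on a finite unfolding of the graph.

\section{A Framework for Characterizing Determinacy}
\subsection{Determinacy}\label{sec:det}
\begin{defi}[Determinacy]
For a payoff $\varphi$ and an initial configuration $c$, let
\[
\val_1(\varphi,c)=\sup_{\sigma_1}\inf_{\sigma_2}\mathbb{E}[\varphi],\qquad
\val_2(\varphi,c)=\inf_{\sigma_2}\sup_{\sigma_1}\mathbb{E}[\varphi],
\]
where the strategies are pure, and let $\gap(\varphi,c)=\val_2(\varphi,c)-\val_1(\varphi,c)\ge0$. We say that $\varphi$ is \emph{determined at $c$} if the gap is $0$. An arena is \emph{determined} if every payoff is determined at every configuration. A mechanism \emph{admits determinacy} if every arena that uses it is determined.
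\end{defi}

We use the turn-based case of the determinacy of stochastic games.

\begin{thm}[\cite{Mar98,MS98}]\label{thm:martin}
A turn-based stochastic game on a finitely-branching tree with a bounded Borel payoff has a \emph{value} $w$ such that, for every $\epsilon>0$, \PO has a pure strategy that ensures an expected payoff of at least $w-\epsilon$, and \PT has a pure strategy that ensures at most $w+\epsilon$, against all randomized strategies.
\end{thm}

The strategies can be taken pure because those in Martin's proof play optimally in a one-shot game after each history, and here only one player has a choice in that game; see also \cite{Bor23}.

As in \cite{AAH21}, let $\G_i$ be the turn-based game in which \PLi reveals his bid first in every turn. \PLi has the same strategies in $\G_i$ as in the bidding game. Against a fixed pure strategy, the opponent gains nothing from seeing the bid, since he can compute it. Hence the value of $\G_i$ from $c$ with payoff $\varphi$ is $\val_i(\varphi,c)$.

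\subsection{Finite-horizon and Borel determinacy}\label{sec:transfer}
The idea is simplest for an objective in a deterministic arena. If it is not determined, then \PT wins $\G_1$ and \PO wins $\G_2$. The paths that are consistent with their two winning strategies form two disjoint compact sets. Such sets are separated by prefixes of some fixed length, and the separating objective is again not determined. For general games, we separate sets of distributions instead. The minimax step below is the one used to test between convex sets of distributions in statistics \cite{Kra55}.

\begin{thm}\label{thm:transfer}
Consider an arena with an arbitrary tie-breaking mechanism, a configuration $c$, a Borel payoff $\varphi:V^\omega\to[0,1]$, and $\epsilon>0$. There is a finite-horizon payoff $\psi:V^\omega\to[0,1]$ with $\gap(\psi,c)\ge\gap(\varphi,c)-\epsilon$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:martin}, \PO has a strategy $\sigma$ in $\G_2$ that ensures at least $\val_2(\varphi,c)-\epsilon/3$, and \PT has a strategy $\tau$ in $\G_1$ that ensures at most $\val_1(\varphi,c)+\epsilon/3$. Let $K_\sigma$ be the set of distributions over $V^\omega$ that arise in $\G_2$ from $\sigma$ and some randomized strategy of \PT. Define $K_\tau$ in the same way in $\G_1$.

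We claim that both sets are convex, and compact in the topology of weak convergence. The plays of $\G_2$ form a compact metric space, since the game is finitely branching. A distribution $\mu$ over plays arises from $\sigma$ and a randomized strategy iff $\mu(hm)=P(m\mid h)\,\mu(h)$ for every history $h$ at which \PO or Nature acts and every move $m$. Here histories are identified with their cylinders, and $P(m\mid h)$ is the probability with which $\sigma$ or Nature plays $m$. These conditions are linear, and they are closed because cylinders are clopen. So they define a convex compact set, and $K_\sigma$ is its image under a continuous affine map. The same holds for $K_\tau$.

Let $\Psi_n$ be the set of payoffs with horizon $n$ and values in $[0,1]$. For $(\mu,\nu)\in K_\sigma\times K_\tau$, let
\[
d_n(\mu,\nu)=\max_{\psi\in\Psi_n}\Big(\int\psi\,d\mu-\int\psi\,d\nu\Big).
\]
This is the total-variation distance between the marginals on $V^n$, so it is continuous in $(\mu,\nu)$ and non-decreasing in $n$. Every Borel set can be approximated in $(\mu+\nu)$-measure by finite unions of cylinders. Thus, with $A$ ranging over Borel sets,
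\[
\lim_n d_n(\mu,\nu)=\sup_A\big(\mu(A)-\nu(A)\big)\ge\int\varphi\,d\mu-\int\varphi\,d\nu\ge\gap(\varphi,c)-2\epsilon/3 .
\]
The open sets $\{d_n>\gap(\varphi,c)-\epsilon\}$ therefore form an increasing cover of $K_\sigma\times K_\tau$. By compactness, one of them is the whole space. Fix such an $n$.

The expression $\int\psi\,d\mu-\int\psi\,d\nu$ is bilinear in $\psi\in\Psi_n$ and in the pair of marginals on $V^n$, and both range over finite-dimensional convex compact sets. By the minimax theorem, a single $\psi\in\Psi_n$ satisfies
\[
\min_{\mu\in K_\sigma}\int\psi\,d\mu-\max_{\nu\in K_\tau}\int\psi\,d\nu\ \ge\ \gap(\varphi,c)-\epsilon .
\]
The strategy $\sigma$ shows that $\val_2(\psi,c)$ is at least the minimum, and $\tau$ shows that $\val_1(\psi,c)$ is at most the maximum.
\end{proof}

\begin{cor}\label{cor:transfer}
All payoffs are determined at $c$ iff all finite-horizon payoffs are. In a deterministic arena, this holds iff all finite-horizon objectives are determined at $c$.
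\end{cor}
\begin{proof}
The first claim follows from Theorem~\ref{thm:transfer} by rescaling. For the second, let $\psi$ be finite-horizon with $\val_1(\psi,c)<\kappa<\val_2(\psi,c)$. In a deterministic arena, \PO cannot force $\psi>\kappa$ and \PT cannot force $\psi\le\kappa$. So the objective $\{\psi>\kappa\}$ is not determined.
\end{proof}

\subsection{The bidding matrix}
Fix a finite-horizon payoff. A \emph{position} $\zug{p,B,s}$ is a configuration in which the vertex is replaced by the whole path $p$ traversed so far. Positions at or beyond the horizon are trivially determined. Suppose that all positions that can follow $\zug{p,B,s}$ are determined. Then each pair of bids has a value $M(b_1,b_2)$, obtained by backward induction on the rest of the turn. The two values of the position are $\max_{b_1}\min_{b_2}M$ and $\min_{b_2}\max_{b_1}M$.

As observed in \cite{AAH21}, under our three kinds of mechanisms a strictly lower bid has no effect on the outcome. So the \emph{bidding matrix} $M$ has the form
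\[
M(b_1,b_2)=\begin{cases} f(b_1)&\text{if } b_1>b_2,\\ t(b_1)&\text{if } b_1=b_2,\\ g(b_2)&\text{if } b_1<b_2.\end{cases}
\]
The next lemma extends the argument that \cite{AAH21} gives for the cases $t=f$ and $t=g$. It assumes no monotonicity of $f$ or $g$.

\begin{lem}\label{lem:between}
If $\min\{f(b),g(b)\}\le t(b)\le\max\{f(b),g(b)\}$ for every $b\ge1$ that both players can bid, then $\max_{b_1}\min_{b_2}M=\min_{b_2}\max_{b_1}M$.
\end{lem}
\begin{proof}
Otherwise, take $\kappa$ strictly between the two numbers. Call an entry \emph{high} if it exceeds $\kappa$, and \emph{low} otherwise. Every row has a low entry and every column has a high entry. Let $b\ge1$ be the largest bid for which $f(b)$ is defined and high, or $g(b)$ is defined and low. Set $b=0$ if there is none. For $b'>b$, every $f(b')$ is low and every $g(b')$ is high.

If $b=0$, then row $0$ is all high or column $0$ is all low, according to $t(0)$, which is a contradiction. Suppose $b\ge1$ and $f(b)$ is high. The low entry of row $b$ can only be $t(b)$. So both players can bid $b$, and $g(b)$ is low by the assumption. Then column $b$ is all low, again a contradiction. The case in which $g(b)$ is low is dual.
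\end{proof}

\section{Transducer-Based Tie-Breaking}
We begin with transducers that are unaware of ties. For Borel objectives, the following theorem can also be obtained by combining \cite{AAH21} with \cite{BBR21}.

\begin{thm}\label{thm:unaware}
A transducer that is unaware of ties admits determinacy.
\end{thm}
\begin{proof}
For $b\ge1$, we have $t(b)=f(b)$ if $\Gamma(s)=1$, and $t(b)=g(b)$ if $\Gamma(s)=2$. By Lemma~\ref{lem:between} and backward induction, finite-horizon payoffs are determined. Apply Corollary~\ref{cor:transfer}.
\end{proof}

\subsection{Threshold budgets}
In this subsection, the transducer ignores the amount of the winning bid, and a finite-horizon objective is fixed. For $k\in\{0,\dots,N+1\}$, we write $\Th(p,s)=k$ if \PO wins from $\zug{p,B,s}$ whenever $B\ge k$ and \PT wins whenever $B<k$. At or beyond the horizon, the threshold is $0$ or $N+1$. We need the following variants of the rounded average of \cite{DP10}:
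\[
F_1(\alpha,\beta)=\max\Big\{\alpha,\Big\lfloor\frac{\alpha+\beta}{2}\Big\rfloor\Big\},\qquad
F_2(\alpha,\beta)=\min\Big\{\beta,\Big\lceil\frac{\alpha+\beta}{2}\Big\rceil\Big\}.
\]
Both functions are monotone, lie between their arguments, and satisfy $F_i(\alpha+k,\beta+k)=F_i(\alpha,\beta)+k$ for integers $k$. If $\alpha\le\beta$, they are the average rounded down and up, respectively. If $\alpha\ge\beta$, then $F_1=\alpha$ and $F_2=\beta$.

\begin{lem}\label{lem:step}
Let $p$ end in $v$ and let $s$ be a state. For $u\in E(v)$, let $s^1_u$, $s^2_u$, and $s^\top_u$ be the states that follow $s$ when the token moves to $u$ after an outright win of \PO, an outright win of \PT, and a tie. Suppose that $pu$ has a threshold in each of these states, and let $\alpha=\min_u\Th(pu,s^1_u)$ and $\beta=\max_u\Th(pu,s^2_u)$.
\begin{enumerate}
\item If $\Gamma(s)=1$ and $\gamma=\min_u\Th(pu,s^\top_u)$ lies in $\{\alpha,\alpha+1\}$, then $\Th(p,s)=F_1(\gamma,\beta)$.
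\item If $\Gamma(s)=2$ and $\gamma=\max_u\Th(pu,s^\top_u)$ lies in $\{\beta-1,\beta\}$, then $\Th(p,s)=F_2(\alpha,\gamma)$.
\end{enumerate}
\end{lem}
\begin{proof}
We prove the first claim. The second follows by exchanging the players, which replaces a threshold $k$ by $N+1-k$.

If $B\ge F_1(\gamma,\beta)$, \PO bids $B-\gamma$. If he wins the bidding, outright or in a tie, he is left with $\gamma\ge\alpha$. If he loses it, he has at least $2B-\gamma+1\ge\beta$. In all cases he wins the game.

If $B<\gamma$, \PT bids $0$. A tie leaves \PO with less than $\gamma$, and an outright win leaves him with at most $\gamma-2<\alpha$. If $\gamma\le B<\lfloor(\gamma+\beta)/2\rfloor$, \PT bids $b=B-\gamma+1$. Then $B+b\le\beta-1\le N$, so the bid is legal, and if it wins, \PO has less than $\beta$. A tie leaves \PO with $\gamma-1$, and outbidding leaves him with at most $\gamma-2<\alpha$. In all these cases \PT wins the game.
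\end{proof}

A \emph{marked tree} is a finite rooted tree in which each leaf is marked with a winner. We regard it as a game by placing self-loops on the leaves.

\begin{lem}\label{lem:const}
Let $N+1$ be a power of $2$ and $0\le k\le N+1$. There is a marked binary tree whose root has threshold $k$ in every state.
\end{lem}
\begin{proof}
For $k\in\{0,N+1\}$, take a leaf. Otherwise, let $2^j$ be the largest power of $2$ that divides $k$. The numbers $k\pm2^j$ lie in $[0,N+1]$ and are divisible by $2^{j+1}$, so they have such trees by downward induction on $j$. Join the two trees under a new root and apply Lemma~\ref{lem:step}.
\end{proof}

\subsection{Transducers that read only ties}
A \emph{tie transducer} is one whose transitions depend only on the letter in $\{\bot,\top\}$. We write $sw$ for the state reached from $s$ on $w\in\{\bot,\top\}^*$. States $q$ and $r$ are \emph{equivalent}, written $q\equiv r$, if $\Gamma(qw)=\Gamma(rw)$ for all $w$. A word $w$ is a \emph{first disagreement} of $q$ and $r$ if $\Gamma(qw)\ne\Gamma(rw)$ and no proper prefix of $w$ has this property.

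\begin{defi}
We write $q\sqsubseteq r$ if every first disagreement $w$ of $q$ and $r$ satisfies the following.
\begin{enumerate}
\item $\Gamma(qw)=1$ and $\Gamma(rw)=2$.
\item The states $qw\top$ and $rw\top$ are equivalent to each other, and to at least one of $qw\bot$ and $rw\bot$.
\end{enumerate}
\end{defi}

\begin{thm}\label{thm:class}
A tie transducer admits determinacy iff $s\bot\sqsubseteq s\top$ for every state $s$ with $\Gamma(s)=1$, and $s\top\sqsubseteq s\bot$ for every state $s$ with $\Gamma(s)=2$. If the condition fails, some reachability game on a finite tree is not determined.
\end{thm}

For a finite transducer, the condition can be checked in polynomial time by a search over pairs of states.

We prove the theorem in two lemmas. Let $(s^-,s^+)$ be $(s\bot,s\top)$ if $\Gamma(s)=1$, and $(s\top,s\bot)$ if $\Gamma(s)=2$. The condition says that $s^-\sqsubseteq s^+$ for all $s$. A \emph{numbered tree} $X$ is a finite rooted tree with integer labels on its leaves, and $X+k$ is obtained by adding $k$ to all labels. For a leaf, let $\theta_s(X)$ be its label. Otherwise, let
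\[
\theta_s(X)=F_{\Gamma(s)}\big(\min_Y\theta_{s^+}(Y),\ \max_Y\theta_{s^-}(Y)\big),
\]
where $Y$ ranges over the children of the root. Note that $\theta_s(X)$ lies between the smallest and largest labels, that $\theta_s(X+k)=\theta_s(X)+k$, and that equivalent states have the same function $\theta$. We call $X$ \emph{good} if
\[
\theta_{s^-}(X)\le\theta_{s^+}(X)\le\theta_{s^-}(X)+1\qquad\text{for every state } s.
\]

\begin{lem}\label{lem:good}
If all numbered trees are good, the transducer admits determinacy. Otherwise, some marked tree is not determined.
\end{lem}
\begin{proof}
Suppose all trees are good. Given a finite-horizon objective, unfold the graph up to the horizon and label the leaves with their thresholds, $0$ or $N+1$. Goodness of the children of a node gives the hypothesis of Lemma~\ref{lem:step} at that node. By induction, every node has threshold $\theta_s$ in state $s$, so the objective is determined. Apply Corollary~\ref{cor:transfer}.

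Otherwise, let $X$ be a tree of minimal height that is not good, and let $s$ witness this. By exchanging the players and negating the labels if needed, we may assume $\Gamma(s)=1$. By shifting, we may assume that the labels lie in $[0,m]$. Let $\alpha=\theta_{s\bot}(X)$ and $\gamma=\theta_{s\top}(X)$, so that $\gamma<\alpha$ or $\gamma\ge\alpha+2$. Let $B=\max\{\alpha,\gamma\}$, and choose $N\ge2m+2$ with $N+1$ a power of $2$. Join $X$ and a leaf labeled $B+2$ under a new root, and replace every leaf by the tree that Lemma~\ref{lem:const} gives for its label. All proper subtrees of $X$ are good, so by Lemma~\ref{lem:step} the thresholds at $X$ are given by $\theta$.

Start at the root in state $s$, with budget $B$ for \PO. Then \PT can match every bid of \PO. After winning the bidding with bid $b$, \PO wins the game iff $B-b\ge\alpha$ in case of an outright win, and iff $B-b\ge\gamma$ in case of a tie. After winning the bidding with bid $b\ge1$, \PT wins the game iff $b=1$. Hence \PO's bid $0$ is defeated by the bid $1$, and \PT's bids $b\ge2$ are defeated by the bid $0$. The remaining bids are defeated as follows.
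\begin{itemize}
\item If $\gamma<\alpha=B$, a positive bid of \PO is defeated by $0$, and \PT's bids $0$ and $1$ are defeated by matching them.
\item If $\alpha+2\le\gamma=B$, a positive bid of \PO is defeated by matching it, and \PT's bids $0$ and $1$ are defeated by $0$ and $2$, respectively.
\end{itemize}
So neither player has a winning strategy.
\end{proof}

\begin{lem}\label{lem:comb}
All numbered trees are good iff $s^-\sqsubseteq s^+$ for every state $s$.
\end{lem}
\begin{proof}
Suppose $s^-\sqsubseteq s^+$ for all $s$. We show by induction on $X$ that $0\le\theta_r(X)-\theta_q(X)\le1$ whenever $q\sqsubseteq r$. In particular, $X$ is good. The claim is clear for a leaf. If $\Gamma(q)=\Gamma(r)$, then $q^+\sqsubseteq r^+$ and $q^-\sqsubseteq r^-$, and the claim follows because $F_i$ is monotone and commutes with shifts.

Otherwise, $\Gamma(q)=1$, $\Gamma(r)=2$, and $q\top\equiv r\top$. Let $m$ and $m'$ be the minimum and maximum of $\theta_{q\top}$ over the children. The children are good, so $\theta_q(X)=F_1(m,\beta)$ with $\beta\in\{m'-1,m'\}$, and $\theta_r(X)=F_2(\alpha,m')$ with $\alpha\in\{m,m+1\}$. Hence $\theta_q(X)\le F_1(m,m')\le F_2(m,m')\le\theta_r(X)$. Since $q\top$ is equivalent to $q\bot$ or to $r\bot$, we have $\beta=m'$ or $\alpha=m$. Thus $\alpha+m'\le m+\beta+1$, and
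\[
\theta_r(X)\le\Big\lceil\frac{m+\beta+1}{2}\Big\rceil=\Big\lfloor\frac{m+\beta}{2}\Big\rfloor+1\le\theta_q(X)+1 .
\]

For the converse, suppose all trees are good. Let $d(q,r)=\sup_X(\theta_q(X)-\theta_r(X))\in\Nat\cup\{\infty\}$. This function satisfies the triangle inequality, and $d(s^-,s^+)=0$ and $d(s^+,s^-)\le1$. We claim that
\begin{align}
d(q,r)&\ge d(q\top,r\top),\label{eq:unary}\\
d(q,r)&\ge\Big\lfloor\frac{d(q^+,r^+)+d(q^-,r^-)+1+\Gamma(q)-\Gamma(r)}{2}\Big\rfloor.\label{eq:binary}
\end{align}
For \eqref{eq:unary}, take a root whose only child is $X$. As $X$ is good, the value of $\theta_s$ at this root is $\theta_{s\top}(X)$ for every $s$. For \eqref{eq:binary}, take a root with children $X$ and $Y+k$, where all labels of $Y+k$ exceed those of $X$. The value of $\theta_s$ at this root is $\lfloor(\theta_{s^+}(X)+\theta_{s^-}(Y)+k+\Gamma(s)-1)/2\rfloor$. Choose the parity of $k$ so that the numerator is odd for $s=r$, subtract, and take the supremum over $X$ and $Y$.

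By \eqref{eq:binary}, if $d(q,r)=0$ then $\Gamma(q)\le\Gamma(r)$, and if moreover $\Gamma(q)=\Gamma(r)$, then $d(q\bot,r\bot)=d(q\top,r\top)=0$. It follows that $\theta_q=\theta_r$ implies $q\equiv r$.

Call $(q,r)$ \emph{close} if $d(q,r)=0$ and $d(r,q)\le1$. Every pair $(s^-,s^+)$ is close, so it suffices to show that close pairs satisfy $q\sqsubseteq r$. We show that closeness is preserved while the outputs agree, and that it forces the required equivalences when they disagree.

Let $(q,r)$ be close with $\Gamma(q)=\Gamma(r)$. We saw that $d(q\bot,r\bot)=d(q\top,r\top)=0$. By \eqref{eq:unary}, $d(r\top,q\top)\le1$. If this number is $1$, then \eqref{eq:binary} gives $d(r\bot,q\bot)\le1$. If it is $0$, then $d(r\bot,q\bot)\le d(r\bot,r\top)+d(q\top,q\bot)\le1$, since one summand has the form $d(s^-,s^+)$ and the other has the form $d(s^+,s^-)$. So both successor pairs are close.

Let $(q,r)$ be close with $\Gamma(q)\ne\Gamma(r)$. Then $\Gamma(q)=1$ and $\Gamma(r)=2$. Goodness and \eqref{eq:unary} give
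\[
\theta_{q\bot}\le\theta_{q\top}\le\theta_{r\top}\le\theta_{r\bot}.
\]
Applying \eqref{eq:binary} to $(r,q)$ gives $d(r\bot,q\top)+d(r\top,q\bot)\le1$, so one summand is $0$. Hence the first three or the last three functions in the chain coincide, and the corresponding states are equivalent.
\end{proof}

Lemmas~\ref{lem:good} and~\ref{lem:comb} prove Theorem~\ref{thm:class}. We return to Example~\ref{ex:schedule}. A schedule $w_1w_2\dots$ is the tie transducer with states $k\ge1$, where $k\bot=k$, $k\top=k+1$, and $\Gamma(k)=w_k$. As always, determinacy is required from every state.

\begin{cor}\label{cor:schedule}
A schedule admits determinacy iff $w_k\ne w_{k+1}$ for at most one $k$.
\end{cor}
\begin{proof}
If $w_k\ne w_{k+1}$, the empty word is a first disagreement of $k\bot$ and $k\top$. The condition then requires $k+1\equiv k+2$, so there is no later change. Conversely, suppose that $k$ is the only change. A first disagreement of $s\bot$ and $s\top$ leads to the states $k$ and $k+1$, where $s\le k$ and so $\Gamma(s)=\Gamma(k)$. The states $k\top$, $(k+1)\top$, and $(k+1)\bot$ are equivalent, so the condition holds. With no change, it holds vacuously.
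\end{proof}

\subsection{The complexity of determinacy}
We turn to transducers that also read the vertex and the winner. Both of our lower bounds use a transducer that is unaware of ties to compute with thresholds, together with one state that is aware of ties and compares two results.

A \emph{program} on a graph has finitely many \emph{registers}. For every vertex $v$ and register $z$, it has an instruction $z\gets F_i(z_1,z_2)$, where $z_1$ and $z_2$ are registers. It defines a transducer with states $(v,z)$. The output of $(v,z)$ is $i$, and when Player~$j$ wins the bidding and moves to $u$, the next state is $(u,z_j)$. This transducer ignores ties and bids. Fix a finite-horizon objective, and for a path $p$ that ends in $v$, write $z(p)=\Th(p,(v,z))$. By Lemma~\ref{lem:step}, these thresholds exist, and
\[
z(p)=F_i\big(\min_{u\in E(v)}z_1(pu),\ \max_{u\in E(v)}z_2(pu)\big).
\]
At and beyond the horizon, all registers are equal.

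We use three conventions. First, an instruction that is not listed is $z\gets F_1(z,z)$, which copies $z$ at a vertex with one successor. Second, there are registers $\lo$ and $\hi$ with $\lo\gets F_1(\lo,\lo)$ and $\hi\gets F_2(\hi,\hi)$ at all vertices. By backward induction and monotonicity,
\begin{equation}\label{eq:lohi}
\lo(p)\le z(p)\le\hi(p)\qquad\text{for every register } z.
\end{equation}
Third, the graph has vertices $o_0,o_1$ with $E(o_0)=E(o_1)=\{o_0,o_1\}$. After a path that ends in one of them, an objective can continue as any marked binary tree. We say that the tree is \emph{planted} after the path.

To \emph{compare} registers $x$ and $y$ at a vertex $v$, we add new vertices $\iota_0,\iota_1$ with edges $\iota_0\to\iota_1\to v$, and a new state $s_0$ with $\Gamma(s_0)=1$. When the token moves to $u$, the state $s_0$ is followed by $(u,y)$, except that it is followed by $(\iota_1,x)$ if $u=\iota_1$ and \PO won outright. The exception can only be used from the configurations $\zug{\iota_0,B,s_0}$. At all other configurations, every payoff is determined by Theorem~\ref{thm:unaware}.

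\begin{lem}\label{lem:compare}
Fix a finite-horizon objective, and let $\hat x=x(\iota_0\iota_1v)$ and $\hat y=y(\iota_0\iota_1v)$. The objective is not determined at $\zug{\iota_0,B,s_0}$ iff $B<\hat y$ and $\hat x+\hat y\le2B\le\hat x+N$. In particular, such a $B$ exists only if $\hat x+2\le\hat y$, and it exists if $\hat x+2\le\hat y<N$. For $N=2$, it exists iff $(\hat x,\hat y)=(0,2)$.
\end{lem}
\begin{proof}
If $B\ge\hat y$, \PO wins by bidding $0$. Let $B<\hat y$. Every tie is losing for \PO, so he wins iff some $b>N-B$ satisfies $B-b\ge\hat x$, that is, iff $2B>\hat x+N$. A bid $b\ge0$ of \PT is legal and winning iff $B+b<\hat y$ and $B-b\le\hat x$. Indeed, the first inequality handles the bids of \PO up to $b$ and implies legality, and the second handles his higher bids. Such a $b$ exists iff $2B<\hat x+\hat y$. The remaining claims follow, taking $B=\lceil(\hat x+\hat y)/2\rceil$ for existence.
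\end{proof}

\begin{thm}\label{thm:exptime}
Deciding whether an arena is determined, given its graph, a finite transducer, and $N$ in unary, is EXPTIME-complete. The lower bound holds for $N=2$ and transducers that ignore the bids.
\end{thm}
\begin{proof}
For the upper bound, the \emph{profile} of a finite-horizon objective at $v$ is the pair $(W_1,W_2)$, where $W_i$ is the set of pairs $(B,s)$ such that \PLi wins from $\zug{v,B,s}$. An objective at $v$ amounts to an independent choice of an objective at each successor, and its profile can be computed from their profiles. We can thus find all profiles at all vertices by saturation, starting from the two constant objectives. There are at most $4^{(N+1)|Q|}$ profiles per vertex, so this takes exponential time. By Corollary~\ref{cor:transfer}, the arena is determined iff $W_1\cup W_2$ contains all pairs in every profile.

For the lower bound, consider deterministic finite automata $A_1,\dots,A_n$ over $\Lambda\times\{0,1\}$, with disjoint state sets, initial states $q_1,\dots,q_n$, and transition function $\delta$. In each round, Eve either stops or picks $\lambda\in\Lambda$, in which case Adam picks a bit $a$ and all automata read $(\lambda,a)$. Eve wins if she stops at a time when all automata accept. Deciding whether she wins is EXPTIME-hard. This is a form of the intersection problem for deterministic top-down tree automata \cite{Sei94}. It also follows directly from $\mathrm{APSPACE}=\mathrm{EXPTIME}$ \cite{CKS81}: Eve writes the configurations and transitions of a computation, Adam's bits resolve the universal choices, and one automaton checks each tape cell.

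We build a graph with the following edges, for $\lambda\in\Lambda$ and $a\in\{0,1\}$:
\[
v_1\to\dots\to v_{n+1},\qquad v_{n+1}\to h,\ o_0,\qquad h\to e,\ \lambda,\qquad \lambda\to(\lambda,a)\to h,\qquad e\to o_0,\ o_1 .
\]
The registers are $\lo,\hi,x,y$, and $x_q$ for each automaton state $q$. The instructions are
\[
\begin{array}{ll}
v_j\ (j\le n): & x\gets F_1(x,x_{q_j}),\\
v_{n+1}: & x\gets F_1(\lo,\lo),\quad y\gets F_2(y,\hi),\quad x_q\gets F_2(x_q,\hi),\\
h: & y\gets F_2(\lo,y),\quad x_q\gets F_2(\lo,x_q),\\
\lambda: & x_q\gets F_2(x_q,x_q),\\
(\lambda,a): & x_q\gets F_1(x_{q'},x_{q'}),\text{ where } q'=\delta(q,(\lambda,a)),\\
e: & y\gets F_2(\hi,\hi),\quad x_q\gets F_i(\hi,\hi),\text{ where $i=1$ iff $q$ is accepting}.
\end{array}
\]
We set $N=2$ and compare $x$ and $y$ at $v_1$. Let $p_0$ be the path from $\iota_0$ to $v_{n+1}$. For non-negative arguments, $F_1(\alpha,\beta)=0$ iff $\alpha=0$ and $\beta\le1$. By Corollary~\ref{cor:transfer} and Lemma~\ref{lem:compare}, the arena is not determined iff some finite-horizon objective satisfies
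\begin{equation}\label{eq:target}
x(p_0)=0,\qquad y(p_0)=2,\qquad x_{q_j}(p_0)\le1\ \text{ for all } j.
\end{equation}
We show that this holds iff Eve wins.

Suppose \eqref{eq:target} holds, and write $D_q=y-x_q$. After $o_0$, both $y$ and $x_q$ coincide with $\lo$. So by monotonicity, $D_{q_j}(p_0h)\ge1$ for all $j$. For a path $p$ that ends in $h$, let $u_p$ be a successor that maximizes $y(pu)$. The instructions give
\begin{gather*}
D_q(p)\le\max\{0,D_q(pu_p)\},\qquad
D_q(p\lambda)\le\tfrac12\sum_{a\in\{0,1\}}D_{\delta(q,(\lambda,a))}\big(p\lambda(\lambda,a)h\big),\\
D_q(pe)\le1,\quad\text{with } D_q(pe)=0 \text{ if $q$ is not accepting.}
\end{gather*}
All these differences vanish beyond the horizon, so by backward induction they are at most $1$. Let Eve play $u_p$, where $e$ means stopping. Whatever Adam does, she maintains $D_q=1$ for the current state $q$ of every automaton. Hence she stops before the horizon, and all automata then accept.

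Suppose Eve has a winning strategy. By K\H{o}nig's lemma, it stops within a bounded number of rounds. Let $Z$ be the marked tree with two leaves, one won by each player. It has $(\lo,\hi)=(1,2)$. Let $Z'$ have as children $Z$ and a leaf won by \PO. It has $(\lo,\hi)=(0,1)$. We define an objective as follows. Plant $Z$ after $p_0o_0$. \PO wins if a move from $h$ deviates from Eve's strategy. If $e$ is reached without deviation, he wins upon a move to $o_0$, and $Z'$ is planted after a move to $o_1$. By backward induction, on all paths from $p_0h$ up to $e$ that follow Eve's strategy, we have $y=\hi=1$ and $\lo=x_q=0$ for the current state $q$ of every automaton. Therefore $x(p_0)=F_1(0,1)=0$, $y(p_0)=F_2(1,2)=2$, and $x_{q_j}(p_0)=F_2(0,2)=1$.
\end{proof}

When the budget is unbounded, registers can store probabilities to any precision.

\begin{thm}\label{thm:undec}
It is undecidable, given a graph and a finite transducer that ignores the bids, whether the arena is determined for every total budget $N$.
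\end{thm}
\begin{proof}
A \emph{simple probabilistic automaton} over $\Lambda$ has finitely many states, an initial state $q_0$, a set of accepting states, and two transition functions $\delta_0,\delta_1$. On each letter, a fair coin decides which of them is applied. It is undecidable whether some word $w$ has acceptance probability $\Pr(w)>1/2$ \cite{Paz71,GO10}.

Given such an automaton, we build a graph with edges $h\to e\to o_0$ and $h\to\lambda\to\lambda'\to h$ for $\lambda\in\Lambda$. The main registers are $y$, and $x_q$ for each state $q$. Each main register $z$ has two auxiliary registers $\underline z$ and $\overline z$. Let $F_z$ stand for $F_1$ if $z=y$, and for $F_2$ otherwise. With $z$ ranging over the main registers, the instructions are
\[
\begin{array}{ll}
h: & z\gets F_z(\lo,z),\\
\lambda: & y\gets F_1(\underline y,\overline y),\quad x_q\gets F_2\big(\underline{x}_{\delta_0(q,\lambda)},\overline{x}_{\delta_1(q,\lambda)}\big),\\
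\lambda': & \underline z\gets F_z(\lo,z),\quad \overline z\gets F_z(z,\hi),\\
e: & y\gets F_1(\lo,\hi),\quad x_q\gets F_2(\lo,\lo)\text{ if $q$ is accepting},\quad x_q\gets F_2(\hi,\hi)\text{ otherwise}.
\end{array}
\]
We compare $x=x_{q_0}$ and $y$ at $h$.

By \eqref{eq:lohi}, the first argument never exceeds the second when these instructions are evaluated. At $\lambda$, this is because $F_z(\lo,\hi)$, evaluated at the next visit to $h$, lies between the two arguments. So every instruction computes an average, rounded down on the side of $y$ and up on the side of the $x_q$. Write $D_q=y-x_q$, and let $p$ end in $h$. The contributions of $\lo$ and $\hi$ at $\lambda'$ cancel, and we obtain
\begin{align}
D_q(p\lambda)&=\tfrac14\big(D_{\delta_0(q,\lambda)}(p\lambda\lambda'h)+D_{\delta_1(q,\lambda)}(p\lambda\lambda'h)\big)-\eta,\label{eq:letter}\\
D_q(pe)&=\pm\tfrac12\big(\hi(peo_0)-\lo(peo_0)\big)-\eta',\label{eq:end}
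\end{align}
where $\eta,\eta'\in[0,2]$ are rounding errors and the sign is $+$ iff $q$ is accepting. In addition,
\begin{align}
D_q(p)&\le\tfrac12D_q(pu)&&\text{if $u$ maximizes $y(pu)$},\label{eq:up}\\
D_q(p)&\ge\tfrac12D_q(pu)-1&&\text{if all registers are $0$ at the other successors of $p$}.\label{eq:down}
\end{align}

Suppose $\Pr(w)\le1/2$ for all $w$. Fix $N$ and a finite-horizon objective. From the first visit to $h$, always follow a successor that maximizes $y$. If this path never reaches $e$, it passes the horizon, where all $D_q$ vanish, and \eqref{eq:letter} and \eqref{eq:up} give $\hat y-\hat x\le0$. Otherwise, it spells a word $w$ and continues to $e$ and $o_0$, where $\hi-\lo$ has some value $H\ge0$. Then \eqref{eq:letter}--\eqref{eq:up} give
\[
\hat y-\hat x\le\tfrac12\cdot4^{-|w|}\,H\,\big(\Pr(w)-\tfrac12\big)\le0 .
\]
By Lemma~\ref{lem:compare} and Corollary~\ref{cor:transfer}, the arena is determined for every $N$.

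Suppose $\Pr(w)>1/2$ for some $w$. Let $Z_0$ be a leaf labeled $0$, and let $Z_{j+1}$ be the numbered tree with children $Z_j$ and $Z_j+1$. Given $H$, choose $N>H$ with $N+1$ a power of $2$, and replace the leaves of $Z_H$ by the trees of Lemma~\ref{lem:const}. Since $F_1(0,1)=0$ and $F_2(j,j+1)=j+1$, the root has $\lo=0$ and $\hi=H$. Plant this tree after the path that spells $w$ and continues to $e$ and $o_0$. Let \PO win whenever the token leaves this path earlier. By \eqref{eq:lohi}, $\hat y\le H<N$. By \eqref{eq:letter}, \eqref{eq:end}, and \eqref{eq:down}, each visit to $h$ adds an error of at most $2$ and divides the later errors by $4$. Hence
\[
\hat y-\hat x\ge\tfrac12\cdot4^{-|w|}\,H\,\big(\Pr(w)-\tfrac12\big)-3 .
\]
This is at least $2$ for large $H$. By Lemma~\ref{lem:compare}, the arena with total budget $N$ is then not determined.
\end{proof}

\section{Random-Based Tie-Breaking}
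For a fair coin and reachability objectives, the following theorem is due to \cite{AAH21}. We allow every bounded Borel payoff, and a bias that depends on the vertices, the winners, and the winning bids so far.

\begin{thm}\label{thm:random}
Every random-based mechanism admits determinacy. That is, every bounded Borel payoff has a value in pure strategies at every configuration.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:transfer}, it suffices to treat a finite-horizon payoff, and we proceed by backward induction. Consider a position $\zug{p,B,s}$ whose successors are determined, and a tie at $b\ge1$. Once the coin is tossed, the turn continues exactly as after an outright win with bid $b$. Thus $t(b)=\rho(s)f(b)+(1-\rho(s))g(b)$, and the position is determined by Lemma~\ref{lem:between}.
\end{proof}

\begin{cor}
In a parity bidding game with a finite-state random-based mechanism, both players have optimal strategies that are pure and memoryless.
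\end{cor}
\begin{proof}
The game $\G_i$ is a finite turn-based stochastic parity game, so \PLi has a pure memoryless optimal strategy in it \cite{CJH04}. This is also a strategy in the bidding game, where it ensures $\val_i$. By Theorem~\ref{thm:random}, $\val_1=\val_2$.
\end{proof}

\section{Advantage-Based Tie-Breaking}
By Example~\ref{ex:form}, here we must use that the payoff depends only on the path. We use it through a single observation of Develin and Payne, whose argument applies to any payoff.

\begin{lem}[\cite{DP10}]\label{lem:star}
The value $\val_1$ at $\zug{p,B,1}$ is at least the value $\val_1$ at $\zug{p,B,2}$.
\end{lem}
\begin{proof}
Let $\sigma$ be a strategy of \PO from $\zug{p,B,2}$. From $\zug{p,B,1}$, he follows $\sigma$ until the first tie. He lets \PT win this tie, and so keeps the advantage. He then continues with $\sigma$ as if \PT had held the advantage and used it. The real and the imagined positions coincide from then on. So every path that is consistent with the new strategy is consistent with $\sigma$.
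\end{proof}

\begin{thm}\label{thm:adv}
The advantage-based mechanism admits determinacy. In particular, for every Borel objective and every configuration, one of the players has a winning strategy.
\end{thm}
\begin{proof}
We again treat a finite-horizon payoff by backward induction and apply Corollary~\ref{cor:transfer}. Suppose that all positions $\zug{pu,B',s'}$ are determined, with values $W(u,B',s')$. By Lemma~\ref{lem:star}, $W(u,B',2)\le W(u,B',1)$.

At $\zug{p,B,1}$, we have $f(b)=\max_uW(u,B-b,1)$ and $g(b)=\min_uW(u,B+b,1)$. In a tie at $b\ge1$, \PO chooses the winner, so
\[
t(b)=\max\big\{g(b),\ \max_uW(u,B-b,2)\big\}.
\]
Hence $g(b)\le t(b)\le\max\{f(b),g(b)\}$. Dually, at $\zug{p,B,2}$ we have $\min\{f(b),g(b)\}\le t(b)\le f(b)$. In both cases the position is determined by Lemma~\ref{lem:between}.
\end{proof}

\section{Discussion and Future Work}
We reduced Borel determinacy of discrete-bidding games to finite-horizon determinacy, established it for the three mechanisms of \cite{AAH21}, and studied which transducers admit it. The proof of Theorem~\ref{thm:transfer} uses only finite branching, so it applies to every finitely-branching concurrent stochastic game whose payoffs depend on a finite coloring of the configurations. The proofs of Theorems~\ref{thm:unaware}, \ref{thm:random}, and~\ref{thm:adv} do not use who receives the winning bid. They therefore also hold for \emph{poorman} bidding, in which the bid is paid to the bank.

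One case lies between our classification and our lower bounds. Theorem~\ref{thm:class} concerns transducers that read only ties, over all graphs, whereas Theorem~\ref{thm:undec} concerns transducers that also read the winner and the vertices of a given graph. We do not know whether admitting determinacy over all graphs is decidable for transducers that read ties and winners but not vertices. It would also be interesting to classify random mechanisms that are aware of ties, and to find the complexity of computing values under random tie-breaking when the budgets are given in binary.

\begin{thebibliography}{99}
\bibitem{AAH21} M.~Aghajohari, G.~Avni, and T.~A. Henzinger. Determinacy in discrete-bidding infinite-duration games. \emph{Logical Methods in Computer Science}, 17(1):10:1--10:23, 2021. arXiv:1905.03588.
\bibitem{AHC19} G.~Avni, T.~A. Henzinger, and V.~Chonev. Infinite-duration bidding games. \emph{Journal of the ACM}, 66(4), 2019.
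\bibitem{AM26} G.~Avni and F.~Murra. Multi-player discrete-bidding games; determinacy, equilibria, and complexity. arXiv:2607.27456, 2026.
\bibitem{AS25} G.~Avni and S.~Sadhukhan. Computing threshold budgets in discrete-bidding games. \emph{TheoretiCS}, Article~5, 2025.
\bibitem{AS25b} G.~Avni and S.~Sadhukhan. Mean-payoff and energy discrete-bidding games. arXiv:2509.00506, 2025.
\bibitem{Bor23} B.~Bordais. \emph{Concurrent two-player antagonistic games on graphs}. PhD thesis, Universit\'e Paris-Saclay, 2023.
\bibitem{BBR21} B.~Bordais, P.~Bouyer, and S.~Le~Roux. From local to global determinacy in concurrent graph games. In \emph{Proc. FSTTCS}, 2021. arXiv:2107.04081.
\bibitem{BGH26} L.~Brice, E.~Goharshady, T.~Henzinger, P.~Kebis, K.~Mallik, and S.~P. Nayak. Multiplayer bidding games. arXiv:2612.02136, 2026.
\bibitem{CKS81} A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer. Alternation. \emph{Journal of the ACM}, 28(1):114--133, 1981.
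\bibitem{CJH04} K.~Chatterjee, M.~Jurdzi\'nski, and T.~A. Henzinger. Quantitative stochastic parity games. In \emph{Proc. SODA}, pages 121--130, 2004.
\bibitem{DP10} M.~Develin and S.~Payne. Discrete bidding games. \emph{Electronic Journal of Combinatorics}, 17(1):R85, 2010.
\bibitem{GO10} H.~Gimbert and Y.~Oualhadj. Probabilistic automata on finite words: decidable and undecidable problems. In \emph{Proc. ICALP}, 2010.
\bibitem{Kra55} C.~Kraft. Some conditions for consistency and uniform consistency of statistical procedures. \emph{University of California Publications in Statistics}, 2, 1955.
\bibitem{LLPSU99} A.~J. Lazarus, D.~E. Loeb, J.~G. Propp, W.~R. Stromquist, and D.~H. Ullman. Combinatorial games under auction play. \emph{Games and Economic Behavior}, 27(2):229--264, 1999.
\bibitem{MS98} A.~Maitra and W.~Sudderth. Finitely additive stochastic games with Borel measurable payoffs. \emph{International Journal of Game Theory}, 27:257--267, 1998.
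\bibitem{Mar75} D.~A. Martin. Borel determinacy. \emph{Annals of Mathematics}, 102(2):363--371, 1975.
\bibitem{Mar98} D.~A. Martin. The determinacy of Blackwell games. \emph{Journal of Symbolic Logic}, 63(4):1565--1581, 1998.
\bibitem{Paz71} A.~Paz. \emph{Introduction to Probabilistic Automata}. Academic Press, 1971.
\bibitem{Sei94} H.~Seidl. Haskell overloading is DEXPTIME-complete. \emph{Information Processing Letters}, 52(2):57--60, 1994.
\end{thebibliography}
\end{document}
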